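\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^{n-1}}
\newcommand{\ud}{\,\mathrm{d}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem*{thmA}{Theorem A}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\title{\bf A short proof of the sharp Chern-Gauss-Bonnet integral formula
and asymptotic behavior}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\noindent\small{\bf Abstract}: S. Zhang proved the Chern-Gauss-Bonnet inequality
and its isoperimetric deficit formula for complete conformal metrics on $\R^{2m}$
whose $Q$ curvature is integrable and eventually larger than every Gaussian. We give
a short, self-contained proof. After a radial term is subtracted, the logarithmic
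kernel is bounded by a function of the angle alone. Dominated convergence then
replaces both the singular integral estimates and the reduction to radial metrics.
Zhang's asymptotic formula for the conformal factor follows in a few more lines.}

\medskip
{\noindent\small{\bf 2020 MSC:} 53C18, 35J30, 31B30}

\section{Introduction}

On a closed surface the total Gaussian curvature equals $2\pi\chi(M)$. On a complete
open surface with integrable curvature it is at most $2\pi\chi(M)$, by Cohn-Vossen
\cite{CV} and Huber \cite{Huber}, and Finn \cite{Finn} expressed the deficit through
the isoperimetric ratios of the ends.

In higher dimensions the corresponding quantity is the $Q$ curvature. For a smooth
metric $g=e^{2u}|\mathrm{d}x|^2$ on $\R^n$, $n=2m$, it is defined by
\begin{align}\label{eq}
(-\Delta)^m u=2Q_ge^{nu}.
\end{align}
We write $B_r$ for the Euclidean ball of radius $r$ about the origin,
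$\omega_{n-1}=|\Sn|$ and $c_n=2^{n-2}(m-1)!\,\pi^m$.

\begin{thmA}[Chang, Qing and Yang \cite{CQY}]
Let $g=e^{2u}|\mathrm{d}x|^2$ be a complete metric on $\R^4$ with
$Q_g\in L^1(\mathrm{d}V_g)$ and nonnegative scalar curvature outside a compact set.
Then
\begin{align*}
1-\frac{1}{4\pi^2}\int_{\R^4}Q_g\ud V_g
=\lim_{r\to\infty}\frac{|\partial B_r|_g^{4/3}}{4(2\pi^2)^{1/3}|B_r|_g}\geq0.
\end{align*}
\end{thmA}

Fang \cite{Fang} extended the inequality, and Ndiaye and Xiao \cite{NX} the identity,
to higher dimensions. Zhang then replaced the hypothesis on the scalar curvature by
one on $Q_g$ itself:
\begin{align}\label{hyp}
Q_g(x)\geq e^{-o(1)|x|^2}\qquad\text{as }|x|\to\infty.
\end{align}
Our purpose is to give a simpler proof of this result.

\begin{thm}[Zhang {\cite[Theorem 1.1]{Zhang}}]\label{main}
Let $n$ be even, and let $g=e^{2u}|\mathrm{d}x|^2$ be a complete metric on $\R^n$
satisfying $Q_g\in L^1(\mathrm{d}V_g)$ and \eqref{hyp}. Then
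\begin{align}\label{ineq}
\alpha:=\frac{1}{c_n}\int_{\R^n}Q_g\ud V_g\leq1
\end{align}
and
\begin{align}\label{deficit}
1-\alpha=\lim_{r\to\infty}
\frac{|\partial B_r|_g^{\frac{n}{n-1}}}{n\omega_{n-1}^{\frac{1}{n-1}}|B_r|_g}.
\end{align}
\end{thm}

\begin{rem}
For $n\geq4$, the $o(1)$ in \eqref{hyp} cannot be replaced by a positive constant
\cite{CQY,Zhang}. Indeed, for $a>0$ the function $u=\log\frac{2}{1+|x|^2}+a|x|^2$
gives a complete metric with $Q_g=\frac{(n-1)!}{2}e^{-na|x|^2}$ and $\alpha=2$.
\end{rem}

The earlier arguments have two parts, each with its own estimates.
\begin{enumerate}
\item[(1)] One shows that $g$ is \emph{normal}, that is,
\begin{align}\label{normal}
u(x)=\frac{1}{c_n}\int_{\R^n}\log\frac{|y|}{|x-y|}\,Q_g(y)e^{nu(y)}\ud y+C.
\end{align}
Following Lin \cite{Lin} and Martinazzi \cite{Mar}, Zhang proves that $u$ differs
from this potential by a polynomial, and then tests completeness on a ray. The most
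economical version of this argument that we know is due to M. Li \cite{Li1,Li2}, who
works with volume growth hypotheses. It uses a pointwise expansion of the potential,
estimates of its means over balls, and an exponential estimate on line segments.
\item[(2)] One proves \eqref{deficit} for radial metrics, by an ODE analysis or by
differentiating the potential. One then checks that the spherical mean $\bar u$
inherits the hypotheses, and compares the means of $e^{ku}$ with $e^{k\bar u}$ by
\cite[Lemma 3.2]{CQY}. This is the route of \cite{CQY,NX,Zhang}.
\end{enumerate}

Here a single lemma serves both parts. It comes from the elementary inequality
\begin{align}\label{sine}
\sin\angle(x,y)\leq\frac{|x-y|}{\max(|x|,|y|)}\leq2,
\end{align}
whose bounds do not depend on $|x|$. We deduce that the potential equals an explicit
radial function $\phi$ plus an error that tends to zero, both along almost every ray
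and in exponential mean over spheres (Lemma \ref{key}). The derivative of $\phi$ is
known exactly. Thus we need no estimate on line segments, no radial case, no averaged
metric and no gradient estimate for the potential.

Several ingredients are borrowed. The plan of part (1) is Zhang's, and we use
completeness to fix the sign of the leading term of the polynomial as in
\cite{Zhang} and \cite[Section 3]{Li2}. The function $-\phi$ is the integrated
counting function of classical function theory. Jensen's inequality is applied to a
measure of small mass as in Brezis and Merle \cite{BM} and in \cite{Zhang,Li1}. The
second half of Lemma \ref{key} is a counterpart of \cite[Lemma 3.2]{CQY}. The first
half is related to results on potentials outside thin sets; see Arsove and Huber
\cite{AH} and Ma and Qing \cite{MQ}. Our contribution is to obtain both halves at
once from \eqref{sine}, and to see that no other estimate of the potential is needed.

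The same lemma gives the pointwise behavior of solutions of \eqref{eq}, a question
studied in the plane by Cheng and Lin \cite{CL}. The next statement is
\cite[Theorem 1.2]{Zhang}, without the assumption made there that $Q_g\geq0$ on all
of $\R^n$. The original proof uses $A_1$ weights and polyharmonic boundary value
problems, which we avoid.

\begin{thm}\label{asy}
Under the hypotheses of Theorem \ref{main}, the metric is normal. If moreover
$Q_g(x)\leq C|x|^{\gamma}$ for some $\gamma>0$ and all large $|x|$, then
\begin{align*}
u(x)=-\alpha\log|x|+o(\log|x|)\qquad\text{as }|x|\to\infty.
\end{align*}
\end{thm}

Subsection \ref{s21} contains the key lemma and a classical Liouville theorem. We
prove \eqref{normal} and \eqref{ineq} in Subsection \ref{s22}, and \eqref{deficit} in
Subsection \ref{s23}. Section \ref{s3} treats Theorem \ref{asy}.

\section{Proof of normality and of the integral formula}

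\subsection{Preliminaries}\label{s21}

Let $f=c_n^{-1}Q_ge^{nu}$ and $\mathrm{d}\mu=f\ud y$, so that $\mu(\R^n)=\alpha$. In
this subsection we use only that $f$ is continuous and integrable. The potential
\begin{align*}
w(x)=\int_{\R^n}\log\frac{|y|}{|x-y|}\ud\mu(y)
\end{align*}
is then continuous. Since $(-\Delta)^m\log\frac{1}{|x|}=2c_n\delta_0$, the function
$h=u-w$ satisfies $\Delta^mh=0$ in the sense of distributions, and is therefore
smooth. Put
\begin{align*}
\phi(r)&=\int_{\R^n}\log\frac{|y|}{\max(r,|y|)}\ud\mu(y)
=-\int_0^r\frac{\mu(B_s)}{s}\ud s,\\
E(x)&=\int_{\R^n}K(x,y)\ud\mu(y),\qquad
K(x,y)=\log\frac{\max(|x|,|y|)}{|x-y|}.
\end{align*}
The two expressions for $\phi$ agree by Fubini's theorem. The first gives
\begin{align}\label{dec}
u(x)=\phi(|x|)+E(x)+h(x),
\end{align}
and the second gives, as $r\to\infty$,
\begin{align}\label{phi}
r\phi'(r)=-\mu(B_r)\to-\alpha,\qquad \phi(r)=(-\alpha+o(1))\log r.
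\end{align}

\begin{lem}\label{key}
As $r\to\infty$,
\begin{enumerate}
\item[(1)] $E(r\theta)\to0$ for almost every $\theta\in\Sn$;
\item[(2)] $\displaystyle\fint_{\Sn}e^{kE(r\theta)}\ud\theta\to1$ for every $k\in\R$.
\end{enumerate}
\end{lem}

\begin{proof}
The distance from $x$ to the line $\R y$ is $|x|\sin\angle(x,y)$, and it is at most
$|x-y|$. The same holds with $x$ and $y$ exchanged. Together with the triangle
inequality this proves \eqref{sine}. Hence, for all $r>0$,
\begin{align*}
|K(r\theta,y)|\leq L(\theta,y):=\log\frac{2}{\sin\angle(\theta,y)}.
\end{align*}
The mean $A=\fint_{\Sn}e^{L(\theta,y)/2}\ud\theta$ does not depend on $y\neq0$, and it
is finite because $\int_0^\pi(\sin t)^{n-5/2}\ud t<\infty$.

Fix $k$, choose $R$ so that $\delta=|\mu|(\R^n\setminus B_R)$ satisfies
$|k|\delta\leq\frac12$, and set
\begin{align*}
G(\theta)=\int_{\R^n\setminus B_R}L(\theta,y)\ud|\mu|(y).
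\end{align*}
If $\delta=0$, then $G=0$. Otherwise, Jensen's inequality for the probability measure
$|\mu|/\delta$ on $\R^n\setminus B_R$ gives
\begin{align*}
\fint_{\Sn}e^{|k|G}\ud\theta
\leq\fint_{\Sn}\int_{\R^n\setminus B_R}e^{L(\theta,y)/2}\,
\frac{\mathrm{d}|\mu|(y)}{\delta}\ud\theta=A.
\end{align*}
In either case $e^{|k|G}$ is integrable, and so $G<\infty$ almost everywhere.

As $|x|\to\infty$, we have $K(x,y)\to0$ uniformly for $y$ in any bounded set. So the
contribution of $B_R$ to $E(r\theta)$ tends to zero uniformly in $\theta$. The
remaining contribution tends to zero whenever $G(\theta)<\infty$, by dominated
convergence in $y$. This proves (1). Moreover $|E(r\theta)|\leq1+G(\theta)$ on $\Sn$
for all large $r$, so (2) follows by dominated convergence in $\theta$.
\end{proof}

The following Liouville theorem is well known; see Armitage \cite{Arm} and also
\cite{Mar}. We include a proof.

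\begin{lem}\label{liouville}
If $\Delta^mh=0$ in $\R^n$ and $\int_{B_r}h^+$ grows at most polynomially in $r$, then
$h$ is a polynomial.
\end{lem}

\begin{proof}
The average $\bar h$ of $h$ over all rotations is a smooth radial solution of
$\Delta^m\bar h=0$. By induction on $m$ it is a polynomial in $|x|^2$, because
$\Delta$ maps the space of such polynomials onto itself and radial harmonic functions
on $\R^n$ are constant. Hence $\int_{B_r}|h|=2\int_{B_r}h^+-\int_{B_r}\bar h$ grows at
most polynomially, and $h$ is a tempered distribution. Since $|\xi|^{2m}\hat h=0$, its
Fourier transform is supported at the origin. So $h$ is a polynomial.
\end{proof}

\subsection{Normality in even dimension}\label{s22}

\begin{thm}\label{normalthm}
Under the hypotheses of Theorem \ref{main}, $h$ is constant, so that $g$ is normal,
and $\alpha\leq1$.
\end{thm}

\begin{proof}
By \eqref{hyp} and the inequality $\log t\leq t$, for large $|x|$ we have
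\begin{align*}
nu=\log(Q_ge^{nu})-\log Q_g\leq Q_ge^{nu}+o(|x|^2).
\end{align*}
As $Q_ge^{nu}$ is integrable, it follows that
\begin{align}\label{uplus}
\int_{B_r}u^+=o(r^{n+2}).
\end{align}
By \eqref{dec}, $h^+\leq u^++|\phi|+e^{-E}$. The last two terms have integral
$O(r^n\log r)$ over $B_r$, by \eqref{phi} and Lemma \ref{key}(2). Thus
\begin{align}\label{hplus}
\int_{B_r}h^+=o(r^{n+2}),
\end{align}
and $h$ is a polynomial by Lemma \ref{liouville}.

Since $g$ is complete, $\int_1^\infty e^{u(r\theta)}\ud r=\infty$ for every $\theta$.
By \eqref{dec}, \eqref{phi} and Lemma \ref{key}(1), this gives
\begin{align}\label{ray}
\int_1^\infty r^{-\alpha+o(1)}e^{h(r\theta)}\ud r=\infty
\qquad\text{for almost every }\theta\in\Sn.
\end{align}
Suppose that $h$ has degree $d\geq1$, and let $P\not\equiv0$ be its homogeneous part
of degree $d$. The integral in \eqref{ray} converges when $P(\theta)<0$. So $P\geq0$
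almost everywhere, and hence everywhere. It follows that $d\geq2$ and
\begin{align*}
\lim_{r\to\infty}r^{-n-d}\int_{B_r}h=\int_{B_1}P>0,
\end{align*}
which contradicts \eqref{hplus}. Therefore $h$ is constant, and now \eqref{ray} forces
$\alpha\leq1$.
\end{proof}

\subsection{The Chern-Gauss-Bonnet formula}\label{s23}

\begin{proof}[Proof of Theorem \ref{main}]
Only \eqref{deficit} remains. With $h$ the constant just found, put
$\rho(r)=re^{\phi(r)+h}$. By \eqref{dec} and Lemma \ref{key}(2) with $k=n-1$ and $k=n$,
\begin{align}\label{areas}
|\partial B_r|_g=(1+o(1))\,\omega_{n-1}\rho^{n-1},\qquad
\frac{\mathrm{d}}{\mathrm{d}r}|B_r|_g=(1+o(1))\,\omega_{n-1}\frac{\rho^n}{r}.
\end{align}
By \eqref{phi}, $r\rho'/\rho=1-\mu(B_r)$. For large $r$ this is at least
$1-\alpha\geq0$, because $Q_g>0$ near infinity. So $\rho$ is eventually nondecreasing,
and \eqref{areas} shows that $|B_r|_g\to\infty$. L'H\^opital's rule now gives
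\begin{align*}
\lim_{r\to\infty}
\frac{|\partial B_r|_g^{\frac{n}{n-1}}}{n\omega_{n-1}^{\frac{1}{n-1}}|B_r|_g}
=\lim_{r\to\infty}\frac{\omega_{n-1}\rho^n}{n|B_r|_g}
=\lim_{r\to\infty}\frac{r\rho'}{\rho}=1-\alpha,
\end{align*}
which is \eqref{deficit}.
\end{proof}

\begin{rem}
Theorem \ref{main} remains true if \eqref{hyp} is weakened to \eqref{uplus}, with no
sign condition on $Q_g$. The only other use of \eqref{hyp} was to show that the volume
is infinite. If the volume is finite, then $\int_1^\infty\rho^n\ud r/r<\infty$ by
\eqref{areas}. Since $\rho=r^{1-\alpha+o(1)}$ and $\alpha\leq1$, this forces
$\alpha=1$. Also $(\rho^n)'=O(\rho^n/r)$ is integrable, so $\rho$ has a limit, which
must be $0$. Both sides of \eqref{deficit} then vanish.
\end{rem}

\section{Asymptotic behavior of the conformal factor}\label{s3}

\begin{proof}[Proof of Theorem \ref{asy}]
Normality was proved in Theorem \ref{normalthm}. By \eqref{dec} and \eqref{phi}, it
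suffices to show that $E(x)=o(\log|x|)$.

The bounds on $Q_g$, together with \eqref{phi} and Lemma \ref{key}(2) for $k=3n$, show
that $\int_{B_r}|f|^3$ grows at most polynomially in $r$. Since $|z|^{-3/2}$ is locally
integrable, H\"older's inequality yields an $N>0$ such that
\begin{align*}
\int_{\R^n}\frac{\mathrm{d}|\mu|(y)}{|x-y|}
\leq\|f\|_{L^1(\R^n)}+C\|f\|_{L^3(x+B_1)}\leq|x|^N
\qquad\text{for large }|x|.
\end{align*}
Fix $R$ and let $\delta=|\mu|(\R^n\setminus B_R)$, which is positive by \eqref{hyp}.
From $K\geq-\log2$ and $\max(|x|,|y|)\leq|x|+|x-y|$ we get
$e^{|K(x,y)|}\leq2+|x|/|x-y|$. By Jensen's inequality, for large $|x|$,
\begin{align*}
\int_{\R^n\setminus B_R}|K(x,y)|\ud|\mu|(y)
\leq\delta\log\int_{\R^n\setminus B_R}e^{|K(x,y)|}\,\frac{\mathrm{d}|\mu|(y)}{\delta}
\leq\delta\log\Big(2+\frac{|x|^{N+1}}{\delta}\Big).
\end{align*}
The contribution of $B_R$ to $E(x)$ tends to zero, so
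\begin{align*}
\limsup_{|x|\to\infty}\frac{|E(x)|}{\log|x|}\leq(N+1)\delta.
\end{align*}
Letting $R\to\infty$ completes the proof.
\end{proof}

\end{document}
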